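\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[top=30truemm,bottom=30truemm,left=20truemm,right=20truemm]{geometry}
\allowdisplaybreaks[4]

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Fact}[Th]{Fact}
\theoremstyle{remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
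\newcommand{\ep}{\epsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\vph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\we}{\wedge}
\newcommand{\tpi}{2\pi\sqrt{-1}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sm}{\mathsf{m}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ind}{ind}

\title[Intersection numbers for elliptic arrangements]{Intersection numbers for Riemann-Wirtinger integrals associated to arbitrary elliptic arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the homology and cohomology intersection forms for Riemann-Wirtinger integrals in any number of variables. The singular locus is an arbitrary essential arrangement of elliptic hyperplanes with non-resonant local exponents, and no genericity is imposed on the global parameters. The homology form is described by a periodic Varchenko matrix. The cohomology form is described by an explicit finite-dimensional self-dual complex.
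\end{abstract}
\maketitle

\section{Introduction}
A hypergeometric integral of Euler type is a period of a rank one local system on the complement of hyperplanes. The intersection forms of Kita-Yoshida \cite{KY} and Cho-Matsumoto \cite{CM} control the linear and quadratic relations among such periods. The counterpart on an elliptic curve $E$ is the Riemann-Wirtinger integral \cite{MW}
\[
\int_\ga e^{\tpi c_0u}\prod_{i=1}^n\vth_1(u-t_i)^{c_i}\cdot\psi_j,\qquad \psi_j=\frs(u-t_j;\la)du .
\]
Goto \cite{G1} determined its intersection forms; a part of the homological computation is due to Ghazouani-Pirio \cite{GP}. If $\la\neq0$ in $E$, the $\psi_j$ form a basis and $I_c(\psi_j,\psi_k^\vee)=\tpi\,\de_{jk}/c_j$ \cite[Theorem 4.3]{G1}. If $\la=0$, logarithmic forms do not span the cohomology, and a separate computation is needed \cite[Theorem 4.5]{G1}. In homology, the horizontal cycles $(t_j,t_j+1)$ have a diagonal intersection matrix \cite[Proposition 3.5]{G1}.

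The one-variable theory was continued in \cite{BPRR} and, for higher genus, in \cite{PRR}. In several variables, the closest result that we know is \cite[Theorem 3.4]{G2}. It gives a cohomology basis and its intersection matrix for one family of normal crossing arrangements in $E^2$, for generic $\la$. The construction of a homology basis is left open there \cite[Remark 4.1]{G2}.

In this paper, we consider
\begin{equation}\label{eq:RW}
\int_\ga T(u)\vph,\qquad T(u)=e^{\tpi c_0\cdot u}\prod_{i=1}^n\vth_1(a_i\cdot u-t_i)^{c_i}\qquad(u,c_0\in\C^m,\ a_i\in\Z^m),
\end{equation}
where $\vph$ is a quasi-periodic $m$-form with parameter $\la\in\C^m$. The dimension $m$ is arbitrary, and the divisor need not have normal crossings. We assume only that $T$ defines a local system and that the local exponents are non-resonant. For $m=1$ these are exactly the assumptions of \cite{G1}. Our results are as follows.
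\begin{enumerate}[(1)]
\item The chambers of certain real $m$-tori form a homology basis if and only if $c_0$ avoids explicit hyperplanes. The inverse of their intersection matrix is an explicit lattice sum (Theorem \ref{th:hom}). For every $c_0$, the homology group and its intersection form are recovered from the chambers by linear conditions along these hyperplanes (Theorem \ref{th:hom-all}).
\item Logarithmic forms span the cohomology if and only if $\la$ avoids explicit hyperplanes. The intersection form is then an orthogonal sum over the vertices of the arrangement (Theorem \ref{th:log}).
\item For every $\la$ and $c_0$, the cohomology group is canonically isometric to the middle cohomology of an explicit finite-dimensional complex (Theorem \ref{th:main}). This is the main result. It unifies the two cases of \cite{G1} and extends them to all dimensions.
\end{enumerate}
At the exceptional parameters we obtain finite presentations, not closed lists of basis vectors. We do not treat the applications to monodromy and contiguity given in \cite{G1}.

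Several ingredients are known. The logarithmic forms are those of Levin-Varchenko \cite{LV}, who treated the case $T=1$. The basis and the formula in (2) follow rather directly from their construction and the residue formula of Matsubara-Heo \cite{MH}. The complex in (3) is a deformation of the model of Bibby \cite{Bi} and Dupont \cite{Du} for untwisted cohomology. For affine arrangements, the relation of the intersection forms to the forms of Schechtman-Varchenko \cite{SV} and Varchenko \cite{Va} is explained by Lam \cite{La}. Our reduction to codimension one in the parameter space resembles the Chang-Skjelbred lemma \cite{CS}.

Section \ref{sec:pre} fixes the setting. Sections \ref{sec:hom} and \ref{sec:coh} state the results on homology and cohomology, respectively. Their proofs are collected in Section \ref{sec:comp}.

\section{Preliminaries}\label{sec:pre}
\subsection{Theta function}
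Fix $\tau$ with $\operatorname{Im}\tau>0$, and set $\La=\Z+\Z\tau$, $E=\C/\La$, $\be(z)=e^{\tpi z}$. We write a complex number or vector as $z=x(z)+\tau y(z)$ with $x(z),y(z)$ real. Up to a constant factor,
\[
\vth_1(z)=\sin\pi z\prod_{k\geq1}(1-\be(k\tau+z))(1-\be(k\tau-z)),
\]
and $\vth_1(z+\tau)=-\be(-z-\tau/2)\vth_1(z)$. We set
\[
\rho=\frac{\vth_1'}{\vth_1},\qquad \hat\rho(z)=\rho(z)+\tpi\,y(z),\qquad
\frs(z;\la)=\frac{\vth_1(z-\la)\vth_1'(0)}{\vth_1(z)\vth_1(-\la)} .
\]
The function $\hat\rho$ is odd and $\La$-periodic. In each variable, $\frs$ is $1$-periodic and has simple poles on $\La$. It has residue $1$ at $z=0$, and
\begin{equation}\label{eq:s}
\frs(z+\tau;\la)=\be(\la)\frs(z;\la),\qquad \frs(z;\la+\tau)=\be(z)\frs(z;\la).
\end{equation}

\subsection{Elliptic arrangements}
Let $a_1,\dots,a_n\in\Z^m$ be primitive vectors spanning $\R^m$, and let $t_i,c_i\in\C$. Put $\ell_i=a_i\cdot u-t_i$. We assume that the elliptic hyperplanes $H_i=\{\ell_i\in\La\}$ in $X=E^m$ are distinct, and we set $M=X-\bigcup H_i$.

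A \emph{stratum} is a connected component of an intersection of some of the $H_i$; we include $X$ itself. It is a translate of a subtorus. Strata of dimension $0$ and $1$ are called \emph{vertices} and \emph{curves}. A \emph{direction} is a primitive vector $v\in\Z^m$ tangent to a curve. Since the $a_i$ span, every stratum contains a vertex, and its tangent space is spanned by the directions of the curves in it. We write $F\lessdot G$ if $F\subset G$ and $\dim G=\dim F+1$.

Put $I_F=\{i\mid F\subset H_i\}$ and $c_F=\sum_{i\in I_F}c_i$. Each connected component of the matroid $\{a_i\}_{i\in I_F}$ equals $I_G$ for a unique stratum $G\supset F$. We call these $G$ the \emph{factors} of $F$. A stratum with exactly one factor is \emph{dense}.

The $H_i$ with $i\in I_F$ define a central arrangement in the normal space of $F$. Let $A(F)$ be its Orlik-Solomon algebra \cite[Chapter 3]{OT}. It is generated by the forms $e_i=d\log\ell_i$, where in local formulas $\ell_i$ is shifted so as to vanish on $H_i$. We write $e_I$ for the product over an ordered set $I$, and $A_F$ for the part of top degree $\codim F$. Then $A(F)=\bigoplus_{G\supset F}A_G$.

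Let $\pa$ be the odd derivation of $A(F)$ with $\pa e_i=1$, and let $\mu$ be left multiplication by $\sum_{i\in I_F}c_ie_i$. We have $\pa^2=\mu^2=0$ and $\pa\mu+\mu\pa=c_F$. For $F\lessdot G$, we denote the components of these maps by $\pa_{GF}:A_F\to A_G$ and $\mu_{FG}:A_G\to A_F$. The map $\pa_{GF}$ is surjective, since it sends $e_i\we\xi$ to $\xi$ for $i\in I_F-I_G$ and $\xi\in A_G$.

The \emph{maximal nested sets} of $F$ \cite{DP} are sets of $\codim F$ dense strata, described recursively as follows. If $F$ is dense, they are the sets $\{F\}\cup\CN'$, where $\CN'$ is a maximal nested set of some $G\gtrdot F$. Otherwise they are the unions of maximal nested sets of the factors; for $F=X$ this gives the empty set. For such a set $\CN$, with any ordering, define a linear form on $A_F$ by
\[
\Res_\CN(e_I)=\det\big(\mathbf 1_{G\subset H_i}\big)_{G\in\CN,\,i\in I}.
\]
If $F$ is dense and comes first, expansion along the first row gives
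\begin{equation}\label{eq:expand}
\Res_{\{F\}\cup\CN'}=\Res_{\CN'}\circ\pa_{GF}.
\end{equation}
If $F$ is not dense, $\Res_\CN$ is the tensor product of the forms for the factors. In particular, $\Res_\CN$ is well defined. We set
\begin{equation}\label{eq:S}
S_F(\xi,\xi')=\sum_\CN\frac{\Res_\CN(\xi)\Res_\CN(\xi')}{\prod_{G\in\CN}c_G}\qquad(\xi,\xi'\in A_F).
\end{equation}
The next lemma is a version of known properties of the contravariant form (cf.\ \cite{SV,La}).

\begin{Lem}\label{lem:S}
Suppose that $c_G\neq0$ for every dense $G$. Then each $S_F$ is non-degenerate. For $F\lessdot G$, the map $\mu_{FG}$ is injective and
\begin{equation}\label{eq:adj}
S_F(\mu_{FG}\xi,\xi')=S_G(\xi,\pa_{GF}\xi').
\end{equation}
\end{Lem}
\begin{proof}
Let $S$ be the orthogonal sum of the $S_G$ on $A(F)$. On $A_F$ we have $c_FS(\xi,\xi')=S(\pa\xi,\pa\xi')$. For dense $F$ this follows from (\ref{eq:expand}). In general $(A(F),S)$ is the tensor product over the factors of $F$, and we add the identities for the factors.

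To prove (\ref{eq:adj}), we may regard the $c_i$ as indeterminates. By induction on $\codim F$, we have $S(\mu\pa\xi,\pa\xi')=S(\pa\xi,\pa^2\xi')=0$. Hence
\[
c_FS(\mu\xi,\xi')=S(\pa\mu\xi,\pa\xi')=c_FS(\xi,\pa\xi'),
\]
and we cancel $c_F$. If $\xi'$ is in the radical of $S_F$ and $F\neq X$, then (\ref{eq:adj}) and induction give $\pa\xi'=0$. Thus $\xi'=e_i\we\pa\xi'=0$. Finally, $\mu_{FG}$ is adjoint to a surjection.
\end{proof}

\subsection{Twisted homology and cohomology groups}
Throughout the paper, we assume
\begin{align}
&\textstyle\sum_ic_i\,a_i\ot a_i=0,\label{eq:A1}\\
&c_F\notin\Z\quad\text{for every dense stratum }F.\label{eq:A2}
\end{align}
Condition (\ref{eq:A1}) says precisely that $\om=d\log T$ is $\La^m$-periodic. For $\la\in\C^m$, let $R_\la$ be the local system on $X$ with multiplier $\be(\la\cdot l)$ along $k+\tau l\in\La^m$. We regard $R_\la$-valued forms as quasi-periodic forms on $\C^m$. Put $\CL_\la=\C T^{-1}\ot R_\la$. Its cohomology on $M$ is computed by $R_\la$-valued forms with differential $\na=d+\om\we$. The symbol $\vee$ denotes the change of sign of $c_0,c_1,\dots,c_n,\la$.

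\begin{Fact}[\cite{DP,Li}]\label{fact:model}
Blowing up the dense strata in order of increasing dimension gives a smooth projective variety $Y\supset M$. The boundary $Y-M$ is a simple normal crossing divisor with one component $D_G$ for each dense $G$. The points lying on $m$ components correspond to pairs of a vertex $p$ and a maximal nested set $\CN$ of $p$. Near such a point there are coordinates $(z_G)_{G\in\CN}$ in which $\ell_i$, for $i\in I_p$, is a unit times $\prod_{G\in\CN,\,G\subset H_i}z_G$.
\end{Fact}

The residue of $\na$ along $D_G$ is $c_G\notin\Z$. Hence the natural maps $H^k_c\to H^k$ and $H_k\to H_k^{\rm lf}$ are isomorphisms, where lf means locally finite. Their inverses are denoted by $\reg$. Since $\sum H_i$ is ample, $M$ is affine, and so these groups vanish for $k\neq m$. By M\"obius inversion, $\chi(M)=\sum_F(-1)^{\codim F}\dim A_F\cdot\chi(F)$. Only vertices contribute, and therefore
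\[
\dim H^m(M;\CL_\la)=\dim H_m(M;\CL_\la^\vee)=\nu:=\sum_{p\ \text{vertex}}\dim A_p .
\]
These groups are computed by finite complexes that depend holomorphically on $(c_0,\la)$ and are exact outside degree $m$. Thus they form holomorphic vector bundles over the $(c_0,\la)$-space.

\section{Intersection theory for twisted homology group}\label{sec:hom}
\subsection{Intersection form}
Let $I_h:H_m(M;\CL_\la^\vee)\times H_m(M;\CL_\la)\to\C$ be $(-1)^{m(m-1)/2}$ times the topological intersection pairing. With this sign, $\R^m$ meets $\sqrt{-1}\,\R^m$ positively. The form $I_h$ is non-degenerate and holomorphic in the parameters.

We construct cycles in the fibers of $y:X\to\R^m/\Z^m$. The hypertori $\{b\mid a_i\cdot b-y(t_i)\in\Z\}$ give a decomposition $\CT$ of $\R^m/\Z^m$ into relatively open convex polytopes. Its cells of dimension $0$ and $1$ are called \emph{nodes} and \emph{edges}. Put $\langle s\rangle=(\lfloor s\rfloor+\lceil s\rceil)/2$ and
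\[
c(b)=c_0-\sum_{i=1}^nc_i\,\langle a_i\cdot b-y(t_i)\rangle\,a_i\in\C^m .
\]
This function is constant on cells, and is periodic by (\ref{eq:A1}). For an edge $\sigma$ with primitive tangent vector $v$, set $c_\sigma=c(b)\cdot v$, where $b\in\sigma$. Its sign will not matter.

Fix a lift $b\in\R^m$ of each node. Put $I_b=\{i\mid a_i\cdot b-y(t_i)\in\Z\}$ and $f_i(s)=a_i\cdot s-x(t_i)$. The product formula and the quasi-periodicity of $\vth_1$ show that, for $s$ in a tube around $\R^m$,
\begin{equation}\label{eq:tube}
T(s+\tau b)=T_b(s)\prod_{i\in I_b}(\sin\pi f_i(s))^{c_i},\qquad T_b(s+k)=\be(c(b)\cdot k)\,T_b(s)\quad(k\in\Z^m),
\end{equation}
with $T_b$ holomorphic and nowhere zero. This formula holds also when $b$ is not a node.

A \emph{chamber over a node $b$} is a component $\De$ of $\R^m-\bigcup_{i\in I_b}\{f_i\in\Z\}$. It is a bounded polytope. Let $n_i(\De)$ be the value of $\lfloor f_i\rfloor$ on it. We give $\De+\tau b$ the standard orientation and load it with $T_b\prod|\sin\pi f_i|^{c_i}$. This is a locally finite twisted cycle in $M$. We denote it, and its regularization, again by $\De$. The inverse loading gives $\De^\vee$. Let $\CC_b$ be a set of representatives of the chambers over $b$ modulo $\Z^m$, and put $\CC=\bigsqcup_b\CC_b$.

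\subsection{Intersection numbers}
For $\De,\De'\in\CC_b$, define
\begin{equation}\label{eq:V}
V_b(\De,\De')=\sum_{k\in\Z^m}\be\Big(c(b)\cdot k+\frac12\sum_{i\in I_b}c_i\,\big|a_i\cdot k+n_i(\De')-n_i(\De)\big|\Big).
\end{equation}
Here $c(b)$ and the $c_i$ are first regarded as independent variables, with $\operatorname{Im}c_i$ large. We will see that the series sums to a rational function of their exponentials, and $V_b$ denotes this function.

\begin{Th}\label{th:hom}
\begin{enumerate}[{\rm(1)}]
\item The set $\CC$ is a basis of $H_m(M;\CL_\la^\vee)$ if and only if
\begin{equation}\label{eq:edge}
c_\sigma\notin\Z\quad\text{for every edge $\sigma$ of $\CT$}.
\end{equation}
\item Chambers over different nodes have intersection number zero. Under (\ref{eq:edge}), the matrix $V_b$ has no pole, and
\[
\big(I_h(\De,\De'^\vee)\big)_{\De,\De'\in\CC_b}=V_b^{-1}.
\]
\end{enumerate}
\end{Th}

\begin{Ex}
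Let $m=1$, $a_i=1$ and $0<y(t_1)<\dots<y(t_n)<1$. There is one chamber $\De_j=(t_j,t_j+1)$ over $b=y(t_j)$, and $c(b)=c_0-c_1-\dots-c_{j-1}-c_j/2$. Summing two geometric series gives
\[
I_h(\De_j,\De_j^\vee)=\frac{(1-\be(c_0-c_1-\dots-c_{j-1}))(1-\be(c_1+\dots+c_j-c_0))}{1-\be(c_j)},
\]
in agreement with \cite[Proposition 3.5]{G1}.

The arrangement of \cite{G2} consists of $u_1\pm u_2=0$ and $u_k=t_{kj}$ ($k=1,2$, $1\leq j\leq n_k$). For general $t_{kj}$, there are $n_1n_2+2n_1+2n_2$ nodes with one chamber each. The remaining nodes $(0,0)$ and $(\frac12,\frac12)$ have two each. Under (\ref{eq:edge}), we obtain a basis of $(n_1+2)(n_2+2)$ parallelograms.
\end{Ex}

\subsection{The case of arbitrary $c_0$}
A \emph{slab} over an edge $\sigma$ is a component $\Sigma$ of $M\cap y^{-1}(\sigma)$. It is homeomorphic to $S^1\times\R^m$. By (\ref{eq:tube}), the monodromy along the circle is $\be(\pm c_\sigma)$. When $c_\sigma\in\Z$, we can therefore orient $\Sigma$ and load it with a branch of $T^{-1}$. The boundary of this locally finite chain consists of the chambers at its two ends:
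\[
\pa\Sigma^\vee=\sum_{\De\in\CC}[\Sigma:\De]\,\De^\vee .
\]
Each incidence contributes to $[\Sigma:\De]$ the ratio of the two loadings, with the boundary sign.

\begin{Th}\label{th:hom-all}
Fix any $c_0^*\in\C^m$. Consider germs at $c_0=c_0^*$ of holomorphic families $\ga$ of classes in $H_m(M;\CL_\la^\vee)$. The map $\ga\mapsto(h_\De)=(I_h(\ga,\De^\vee))_{\De\in\CC}$ is a bijection onto the set of vectors of holomorphic germs such that
\begin{equation}\label{eq:slab}
\sum_\De[\Sigma:\De]\,h_\De=0\quad\text{on }\{c_\sigma\in\Z\},\quad\text{for every edge $\sigma$ and every slab $\Sigma$ over $\sigma$}.
\end{equation}
If $\ga'$ is a holomorphic family of dual classes and $h'_\De=I_h(\De,\ga')$, then
\[
I_h(\ga,\ga')=\sum_b\sum_{\De,\De'\in\CC_b}h_\De\,V_b(\De,\De')\,h'_{\De'} .
\]
In particular, the singularities of the right-hand side are removable.
\end{Th}
Every class at $c_0^*$ belongs to such a family, so this determines $I_h$ for all parameters.

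\section{Intersection theory for twisted cohomology group}\label{sec:coh}
\subsection{Intersection form}
We define the non-degenerate form $I_c:H^m(M;\CL_\la)\times H^m(M;\CL_\la^\vee)\to\C$ by
\[
I_c(\vph,\vph')=(-1)^{m(m-1)/2}\int_M\reg(\vph)\we\vph' .
\]
It is holomorphic in the parameters and multiplicative for products of varieties.

Let $\Om_\la$ be the space of \emph{logarithmic forms}. These are the meromorphic $R_\la$-valued $m$-forms that can be written locally on $X$ as $\sum_I\al_I\we d\log\ell_I$ with holomorphic $\al_I$. A \emph{holomorphic family} of such forms is one in which the $\al_I$ can be chosen holomorphic in the parameters.

Near a general point of a stratum $F$, put
\[
\Res_F\vph=\sum_{|I|=\codim F}\al_I|_F\ot e_I .
\]
This is the limit of $\vph$ under contraction of the normal coordinates, so it is independent of the local expression. It is an $A_F$-valued logarithmic form of top degree on $F$. Its Poincar\'e residue along $F'\lessdot F$ is $\pa_{FF'}\Res_{F'}\vph$.

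\subsection{Intersection numbers}
\subsubsection{The case when $\la$ is convenient}
Following \cite{LV}, we call $\la$ \emph{convenient} if $\la\cdot v\notin\La$ for every direction $v$. Fix a lift to $\C^m$ of each vertex $p$. Let $I\subset I_p$ index a basis of $\R^m$, and put $Q_I=\Z^m/\sum_{i\in I}\Z a_i$. For convenient $\la$, set
\begin{equation}\label{eq:psi}
\psi_{p,I}=\frac1{|Q_I|^2}\sum_{k,l\in Q_I}\be(-l\cdot(u-p))\bigwedge_{i\in I}\frs(a_i\cdot(u-p);\la_i^{kl})\,d\ell_i,
\qquad\text{where }\sum_{i\in I}\la_i^{kl}a_i=\la+k+\tau l .
\end{equation}

\begin{Th}\label{th:log}
\begin{enumerate}[{\rm(1)}]
\item For any $\la$, and any $\vph\in\Om_\la$ and $\vph'\in\Om_{-\la}$,
\[
I_c(\vph,\vph')=(\tpi)^m\sum_pS_p(\Res_p\vph,\Res_p\vph').
\]
\item Suppose that $\la$ is convenient. Let $p$ run over the vertices and $e_I$ over a basis of $A_p$. Then the $\psi_{p,I}$ form a basis of both $\Om_\la$ and $H^m(M;\CL_\la)$, and
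\[
I_c(\psi_{p,I},\psi_{p',J}^\vee)=(\tpi)^m\,\de_{pp'}\,S_p(e_I,e_J).
\]
\item If $\la$ is not convenient, then $\Om_\la$ does not span $H^m(M;\CL_\la)$.
\end{enumerate}
\end{Th}

At a normal crossing, $S_p(e_I,e_I)=1/\prod_{i\in I}c_i$. Thus (2) contains \cite[Theorem 4.3]{G1} and \cite[Theorem 3.4]{G2}. At a triple point in $E^2$ with $I_p=\{1,2,3\}$, formula (\ref{eq:S}) gives
\[
S_p(e_1e_2,e_1e_2)=\frac{c_1+c_2}{c_1c_2(c_1+c_2+c_3)},\qquad S_p(e_1e_2,e_1e_3)=\frac1{c_1(c_1+c_2+c_3)} .
\]

\subsubsection{The case of arbitrary $\la$}\label{subsec:all}
Fix any $\la$ and $c_0$. We work with $\la+\ep$, where $\ep$ lies in a ball $U$ around $0\in\C^m$. We take $U$ so small that, for each direction $v$,
\begin{equation}\label{eq:small}
(\la+\ep)\cdot v\in\La\iff\la\cdot v\in\La\text{ and }\ep\cdot v=0 .
\end{equation}
The operation $\vee$ also changes the sign of $\ep$.

Let $P$ be the unitary local system on $X$ with multiplier $\be(x(\la)\cdot l-y(\la)\cdot k)$ along $k+\tau l$. We use the non-holomorphic factor $\kappa_\ep=\be(-y(\la)\cdot u-\ep\cdot y(u))$ (cf.\ \cite{BL}). Multiplication by $\kappa_\ep$ turns $R_{\la+\ep}$-valued forms into $P$-valued forms. By (\ref{eq:A1}), it turns $\na$ into
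\[
d+\sum_ic_i\hat\rho(\ell_i)d\ell_i+\eta+\tpi\,\ep\cdot dy,\qquad
\eta=\tpi\Big(c_0+y(\la)+\sum_ic_iy(t_i)a_i\Big)\cdot du .
\]

We identify $H^*(F;P)$ with the space of parallel $P$-valued forms on $F$. It is zero if $P|_F$ is non-trivial, and is isomorphic to the space of constant forms otherwise. Put
\[
B=\bigoplus_FH^*(F;P)\ot A_F,\qquad\deg(\al\ot\xi)=\deg\al+\codim F .
\]
Writing $\iota_*$ for Gysin maps, define
\begin{gather*}
\sg(\al\ot\xi)=(-1)^{\deg\al}\sum_{G\gtrdot F}\iota_*\al\ot\pa_{GF}\xi,\qquad
\sm(\al\ot\xi)=(-1)^{\deg\al}\sum_{F'\lessdot F}\al|_{F'}\ot\mu_{F'F}\xi,\\
\de'=\eta\we{}+\sm,\qquad\de''_\ep=\tpi\,(\ep\cdot dy\we{}-\sg),\qquad\de_\ep=\de'+\de''_\ep .
\end{gather*}
We pair $B^m$ with $B^{\vee m}$ as follows. Different strata are orthogonal, and on a stratum $F$ of dimension $d$,
\begin{equation}\label{eq:pair}
\langle\al\ot\xi,\al'\ot\xi'\rangle=(-1)^{d(d-1)/2}(\tpi)^{m-d}\,S_F(\xi,\xi')\int_F\al\we\al' .
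\end{equation}

\begin{Prop}\label{prop:B}
The operators $\de'$ and $\de''_\ep$ anticommute and have square zero. The complex $(B,\de_\ep)$ is exact outside degree $m$, and $\dim H^m(B,\de_\ep)=\nu$. The form (\ref{eq:pair}) induces a perfect pairing between $H^m(B,\de_\ep)$ and $H^m(B^\vee,\de_\ep^\vee)$.
\end{Prop}

For $\vph\in\Om_{\la+\ep}$, let $r_\ep(\vph)\in B^m$ have as its $F$-component the harmonic part of the integrable form $\kappa_\ep\Res_F\vph$. Concretely, if $P|_F$ is trivial, we replace the coefficient of this form by its mean value over $F$. We will see that $r_\ep(\vph)$ is a cocycle.

\begin{Th}\label{th:main}
For any $\la$ and $c_0$, there is a unique holomorphic family of isomorphisms
\[
\Phi_\ep:H^m(M;\CL_{\la+\ep})\longrightarrow H^m(B,\de_\ep)\qquad(\ep\in U)
\]
such that $\Phi_\ep[\vph]=[r_\ep(\vph)]$ for all $\vph\in\Om_{\la+\ep}$. For all $\ep\in U$, including $\ep=0$, and for all classes $\phi,\phi'$, logarithmic or not,
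\[
I_c(\phi,\phi')=\langle\Phi_\ep\phi,\Phi_\ep^\vee\phi'\rangle .
\]
\end{Th}

The inverse of $\Phi_0$ is obtained by a limit, as in the one-variable construction of \cite{MW}. Extend a cocycle of $(B,\de_0)$ to a holomorphic family of cocycles. When $\la+\ep$ is convenient, it is cohomologous to a unique cocycle whose components are holomorphic forms (see Lemma \ref{lem:Z}). The vertex components of the latter specify a combination of the $\psi_{p,I}$. The class of this combination converges to the required class as $\ep\to0$.

\begin{Ex}
Let $m=1$, $a_i=1$ and $\la=0$. Put $c_0'=c_0+\sum c_jy(t_j)$. Then
\[
H^1(B,\de_0)=\Big\{\al\,du+\beta\,dy+\sum\xi_je_j\ \Big|\ \sum\xi_j=c_0'\beta\Big\}\Big/\,\C\Big(\tpi\,c_0'du+\sum c_je_j\Big),
\]
with the form $\al\beta'-\beta\al'+\tpi\sum\xi_j\xi_j'/c_j$. The cocycle $\vph_{ij}=(\rho(u-t_j)-\rho(u-t_i))du$ is sent to $e_j-e_i+\tpi\,y(t_j-t_i)du$. Hence $I_c(\vph_{ij},\vph_{ik}^\vee)=\tpi(1/c_i+\de_{jk}/c_j)$, as in \cite[Theorem 4.5]{G1}. The classes with $\beta\neq0$ are those that need a double pole there.
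\end{Ex}

\subsection{Twisted period relations}
The forms $I_h$ and $I_c$ are dual under the period pairing (see \cite{CM} and \cite[\S2.1]{MH}). Theorems \ref{th:hom} and \ref{th:log} therefore give the following relations, in which no matrix remains to be inverted.

\begin{Cor}
If $\la$ is convenient and (\ref{eq:edge}) holds, then the regularized integrals satisfy
\[
\sum_b\sum_{\De,\De'\in\CC_b}V_b(\De',\De)\int_\De T\psi_{p,I}\int_{\De'^\vee}T^{-1}\psi_{p',J}^\vee=(\tpi)^m\,\de_{pp'}\,S_p(e_I,e_J).
\]
\end{Cor}

\section{Computation of intersection numbers}\label{sec:comp}
We use the following principle twice.

\begin{Lem}\label{lem:ext}
Let $f$ be holomorphic on a ball minus finitely many hyperplanes. Suppose that, at each point lying on exactly one hyperplane, the restriction of $f$ to every transversal line extends holomorphically. Then $f$ extends holomorphically to the ball.
\end{Lem}
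\begin{proof}
Near such a point, the negative Laurent coefficients of $f$ in a transversal coordinate vanish. The remaining set has codimension at least two, so Hartogs' theorem applies.
\end{proof}
Below, $z$ denotes a coordinate on a line, and $\CO=\C\{z\}$.

\subsection{Intersection numbers of twisted cycles}
\subsubsection{Theorem \ref{th:hom} (2)}
Chambers over different nodes have disjoint closures, which proves the first claim.

Fix $b$. Split the sum (\ref{eq:V}) according to whether each integer $a_i\cdot k+n_i(\De')-n_i(\De)$ is $\geq0$ or $\leq-1$. Each part is a constant times the generating function of the lattice points of a rational polyhedron containing no line. Such a generating function is rational, with one denominator for each extreme ray of the recession cone. If $v$ is the primitive vector on the ray, the denominator is
\[
1-\be\Big(c(b)\cdot v+\frac12\sum_{i\in I_b}c_i|a_i\cdot v|\Big)=1-\be\big(c(b-\theta v)\cdot v\big)\qquad(0<\theta\ll1).
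\]
The vector $v$ is orthogonal to $m-1$ independent $a_i$ with $i\in I_b$. Hence $b-\theta v$ lies on an edge tangent to $v$, and the denominator is non-zero under (\ref{eq:edge}).

Now consider $\C^m-\bigcup_{i\in I_b}\{f_i\in\Z\}$, with the local system defined by $\prod(\sin\pi f_i)^{c_i}$. Here the $c_i$ may vary freely, subject only to non-resonance. Let $K(\De,\De')$ be the intersection number of $\reg\De$ and $\De'^\vee$ in this space. The regularization is constructed on the blow-up as in \cite{KY}. It changes $\De$ only near its boundary, with coefficients holomorphic in the $c_i$. Thus $K(\De,\De')$ is holomorphic in the $c_i$, is invariant under simultaneous translation by $\Z^m$, and vanishes unless the closures meet. By (\ref{eq:tube}),
\begin{equation}\label{eq:HK}
I_h(\De,\De'^\vee)=\sum_{k\in\Z^m}\be(c(b)\cdot k)\,K(\De,\De'+k).
\end{equation}

Choose $s'\in\De'$ and put $\Gamma_\theta=s'+e^{\sqrt{-1}\theta}\R^m$. For $0<\theta\leq\pi/2$, this plane meets no hyperplane. Load it with the branch that agrees with that of $\De'^\vee$ at $s'$. The intersection number of $\reg\De$ with $\Gamma_{\pi/2}$ is $\de_{\De\De'}$.

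Let $\theta$ decrease to $0$; this is a proper homotopy in $\C^m$. For $\theta$ near $0$, along a ray of $\Gamma_\theta$ issuing from $s'$, the argument of the equation of each hyperplane that is passed changes by approximately $-\pi$. Therefore $\Gamma_{\pi/2}$ is homologous, as a locally finite cycle, to
\[
\sum_{\De''}V(\De'',\De')\,\De''^\vee,\qquad V(\De'',\De')=\be\Big(\frac12\sum_{i\in I_b}c_i\,|n_i(\De')-n_i(\De'')|\Big),
\]
where $\De''$ runs over all chambers. Consequently $\sum_{\De''}K(\De,\De'')V(\De'',\De')=\de_{\De\De'}$.

Replace $\De'$ by $\De'+k$, multiply by $\be(c(b)\cdot k)$, and sum over $k$. This shows that the matrix (\ref{eq:HK}) times $V_b$ is the identity wherever (\ref{eq:V}) converges absolutely. Analytic continuation in the $c_i$ and $c(b)$ completes the proof. \qed

\subsubsection{Theorem \ref{th:hom} (1) and Theorem \ref{th:hom-all}}
For a cell $\varsigma$ of $\CT$, put $M_\varsigma=M\cap y^{-1}(\varsigma)$. Let $\sigma$ be an edge of the polytope $\varsigma$, with primitive vector $v$. Real translations along $v$ split off a circle factor of $M_\varsigma$. If $a_i\cdot v\neq0$, then $a_i\cdot b-y(t_i)$ is not an integer on $\sigma$, so $\langle a_i\cdot b-y(t_i)\rangle$ takes the same value on $\sigma$ and on $\varsigma$. Hence the monodromy along the circle is $\be(\pm c_\sigma)$. It follows that the twisted locally finite homology of $M_\varsigma$ vanishes whenever $1-\be(c_\sigma)$ is invertible in the coefficient ring.

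Filter $M$ by the closed sets $\bigcup_{\dim\varsigma\leq k}M_\varsigma$. Under (\ref{eq:edge}) only the nodes contribute, and so $\CC$ is a basis.

Next, take a value of $c_0$ lying on exactly one of the hyperplanes that make up $\bigcup_\sigma\{c_\sigma\in\Z\}$, and take a transversal line through it. The edges with $c_\sigma\in\Z$ at $z=0$ are mutually parallel. Every cell of dimension at least two has an edge not parallel to them, so these cells do not contribute. With coefficients in $\CO$, a slab over one of these edges has locally finite homology $\CO/z\CO$, concentrated in degree $m$. We obtain an exact sequence
\begin{equation}\label{eq:seq}
0\longrightarrow\bigoplus_{\De\in\CC}\CO\,\De^\vee\longrightarrow\CH'\longrightarrow\bigoplus_\Sigma\CO/z\CO\longrightarrow0,
\end{equation}
where $\CH'$ is the module of holomorphic families of classes in $H_m(M;\CL_\la)$ along the line. There is a similar sequence for $\CL_\la^\vee$. The last term is non-zero. Thus the determinant of $\CC$ with respect to a local frame vanishes on a dense subset of each hyperplane, and hence on the whole hyperplane. This proves Theorem \ref{th:hom} (1).

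Condition (\ref{eq:slab}) is necessary because $\pa\Sigma^\vee$ is a boundary. Conversely, suppose that $(h_\De)$ satisfies it. Where (\ref{eq:edge}) holds, define a linear form $h$ on $H_m(M;\CL_\la)$ by $h(\De^\vee)=h_\De$. Take a line as above and $\ga'\in\CH'$. By (\ref{eq:seq}), we have $z\ga'=\sum g_\De\De^\vee$ with $g_\De\in\CO$. Then $\sum g_\De(0)\De^\vee$ is homologous to zero. The same filtration, with coefficients in $\C$ at $z=0$, shows that it is a combination of the $\pa\Sigma^\vee$. Hence $h(\ga')=z^{-1}\sum g_\De h_\De$ is holomorphic by (\ref{eq:slab}).

By Lemma \ref{lem:ext}, $h$ is holomorphic near $c_0^*$. Since $I_h$ is perfect, $h=I_h(\ga,\bullet)$ for a unique holomorphic family $\ga$. The formula for $I_h(\ga,\ga')$ follows from Theorem \ref{th:hom} (2). \qed

\subsection{Intersection numbers of twisted cocycles}
\subsubsection{Proposition \ref{prop:B}}
\emph{The differential.} We have $\sg^2=\sm^2=0$ because $\pa^2=\mu^2=0$. Both operators anticommute with constant $1$-forms. It remains to show that $\sg\sm+\sm\sg$ kills an element $\al\ot e_I$ supported on $F$.

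In $\sg\sm$, use $\pa(e_i\we e_I)=e_I-e_i\we\pa e_I$. The first terms add up to $(\sum_ic_i[H_i])|_F\we\al\ot e_I$; note that $[H_i]|_F=0$ for $i\in I_F$. This vanishes by (\ref{eq:A1}), since $[H_i]=(a_i\cdot dx)\we(a_i\cdot dy)$.

The other terms of $\sg\sm$, and all terms of $\sm\sg$, are indexed by $j\in I$, an index $i$, and a component $F_1\lessdot G$ of $G\cap H_i$. Here $G\gtrdot F$ is cut out by $I-\{j\}$. If $F_1$ is a translate of $F$, no term occurs in $\sg\sm$, and the term $(\iota_*\al)|_{F_1}$ of $\sm\sg$ is zero. Otherwise $F$ and $F_1$ are transversal in $G$. Then $(\iota_*\al)|_{F_1}$ is the Gysin image of $\al|_{F\cap F_1}$, and the two terms cancel.

\emph{Duality.} Extend (\ref{eq:pair}) to all degrees by replacing its sign with $(-1)^{m(m-1)/2}s(k,q)$, where
\[
s(k,q)=(-1)^{kq+q(q-1)/2},\qquad k=\deg\al,\quad q=\codim F .
\]
By Lemma \ref{lem:S}, this is a perfect pairing of $B^j$ with $B^{\vee\,2m-j}$. We have
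\[
\langle\de_\ep\zeta,\zeta'\rangle+(-1)^{\deg\zeta}\langle\zeta,\de_\ep^\vee\zeta'\rangle=0 .
\]
Indeed, the terms with constant $1$-forms cancel because $s(k+1,q)=(-1)^qs(k,q)$. The $\sm$-term on either side cancels the $\sg$-term on the other. This follows from (\ref{eq:adj}), the projection formula, and $s(k,q+1)=(-1)^{k+q}s(k,q)$.

\emph{Vanishing.} We first show that
\begin{equation}\label{eq:van}
H^j(B,\sg)=0\qquad(j>m).
\end{equation}
This statement does not involve the $c_i$. We prove it for all arrangements by induction on $m$ and $n$; the case $m=0$ is trivial.

If $n=m$, then $(\ell_1,\dots,\ell_m):X\to E^m$ is a finite covering. The direct image of $P$ is a sum of unitary local systems of rank one. Hence $(B,\sg)$ is a sum of tensor products of $m$ complexes, each attached to $E$ with one marked point. Each factor has no $H^2$, since the Gysin map of the point is onto $H^2$. This gives (\ref{eq:van}).

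If $n>m$, we may assume that $a_1,\dots,a_{n-1}$ span. The deletion-restriction sequences of the algebras $A(F)$ \cite[\S3.1]{OT} give an exact sequence of complexes
\[
0\to B_{\rm del}\to B\to B_{\rm res}[-1]\to0 .
\]
Here $B_{\rm del}$ belongs to $H_1,\dots,H_{n-1}$, and $B_{\rm res}$ to the induced arrangement in $H_n\simeq E^{m-1}$. The last map sends $e_I\we e_n$ to the restriction of $e_I$. Thus (\ref{eq:van}) follows by induction.

The operator $\sg$ preserves the weight $\deg\al+2\codim F$, whereas all other terms of $\de_\ep$ increase it. Hence (\ref{eq:van}) implies $H^j(B,\de_\ep)=0$ for $j>m$. Duality gives the vanishing for $j<m$. Finally, the Euler characteristic of $B$ is $(-1)^m\nu$. \qed

\subsubsection{Theorem \ref{th:log} (1), (2)}
Put $B^{m,j}=\bigoplus_FH^{\dim F,j}(F;P)\ot A_F\subset B^{m+j}$. The operator $\de'$ vanishes on these spaces, and $\de''_\ep$ maps $B^{m,j}$ to $B^{m,j+1}$. Let $Z_\ep$ be the kernel of $\de''_\ep$ in $B^{m,0}$.

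\begin{Lem}\label{lem:Z}
\begin{enumerate}[{\rm(1)}]
\item The spaces $Z_\ep$ form a vector bundle of rank $\nu$ over $U$.
\item An element of $Z_\ep$ is determined by its components on those $F$ for which $P|_F$ is trivial and $\ep$ annihilates the tangent space of $F$.
\item The map $r_\ep$ is an injection of $\Om_{\la+\ep}$ into $Z_\ep$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The complex $(B^{m,\bullet},\sg)$ is a direct summand of $(B,\sg)$. By (\ref{eq:van}) and the weight argument, $(B^{m,\bullet},\de''_\ep)$ is exact for $j>0$. Its Euler characteristic is $\nu$.

(2) The cocycle equation reads $\ep\cdot dy\we\zeta_F=(\sg\zeta)_F$. The right-hand side involves only smaller strata. If $\ep$ does not annihilate the tangent space of $F$, then $\ep\cdot dy|_F$ has non-zero $(0,1)$-part, so the equation determines $\zeta_F$.

(3) Away from its poles, $\kappa_\ep\Res_F\vph$ is killed by $d+\tpi\,\ep\cdot dy$. Locally it is a sum of logarithmic forms with normal crossing poles and smooth coefficients. The Cauchy formula therefore gives an identity of currents on $F$:
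\[
(d+\tpi\,\ep\cdot dy)(\kappa_\ep\Res_F\vph)=(-1)^{\dim F-1}\,\tpi\sum_{F'\lessdot F}\iota_*(\kappa_\ep\,\pa_{FF'}\Res_{F'}\vph).
\]
Pairing it with parallel forms yields $\de''_\ep r_\ep(\vph)=0$.

Suppose that $r_\ep(\vph)=0$. We show $\Res_F\vph=0$ by induction on $\dim F$. By the induction hypothesis, $\Res_F\vph$ has no poles. If it is non-zero, then $R_{\la+\ep}$ is holomorphically trivial on $F$. By (\ref{eq:small}), $\ep$ then annihilates the tangent space of $F$. Hence $\kappa_\ep\Res_F\vph$ is a holomorphic $P$-valued form. Such a form is parallel and equals its harmonic part, a contradiction. For $F=X$ we obtain $\vph=0$.
\end{proof}

We now use the residue formula of \cite[\S2.1]{MH}. Consider a line bundle with a flat logarithmic connection on a smooth projective $m$-fold, with non-integral residues along a simple normal crossing divisor. The intersection number of two logarithmic $m$-forms is $(\tpi)^m$ times a sum over the points lying on $m$ components. Each term is the product of the two iterated residues, divided by the product of the $m$ residues of the connection. The overall sign depends only on $m$ and the conventions; for our $I_c$ it is $+$, by the case of a product of curves.

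Apply this formula to $Y$. By Fact \ref{fact:model}, the iterated residue of $\vph\in\Om_\la$ at the point $(p,\CN)$ is $\Res_\CN(\Res_p\vph)$. Together with (\ref{eq:S}), this proves Theorem \ref{th:log} (1).

Suppose that $\la$ is convenient. By (\ref{eq:s}), each term of (\ref{eq:psi}) depends only on the classes of $k$ and $l$, and is $R_\la$-valued. Let $v_i$ be a direction orthogonal to $a_j$ for all $j\in I-\{i\}$. Then
\begin{equation}\label{eq:vi}
(a_i\cdot v_i)\,\la_i^{kl}=(\la+k+\tau l)\cdot v_i ,
\end{equation}
so $\la_i^{kl}\notin\La$ and $\psi_{p,I}\in\Om_\la$.

The residue of $\psi_{p,I}$ vanishes at vertices outside $\bigcap_{i\in I}H_i$. A point of this intersection has the form $p+s+\tau s'$, with $s,s'$ real and $a_i\cdot s,\,a_i\cdot s'\in\Z$ for $i\in I$. The residue there is
\[
\be(\la\cdot s')\,|Q_I|^{-2}\sum_{k,l\in Q_I}\be(k\cdot s'-l\cdot s)\;e_I ,
\]
which is zero unless $s,s'\in\Z^m$. Thus $\Res_{p'}\psi_{p,I}=\de_{pp'}e_I$, and (1) gives the stated intersection numbers. By Lemma \ref{lem:S}, the $\nu$ forms in (2) have a non-singular intersection matrix. Hence they are a basis of the cohomology. They are also a basis of $\Om_\la$, since $\dim\Om_\la\leq\nu$ by Lemma \ref{lem:Z}. \qed

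\subsubsection{Theorem \ref{th:main} and Theorem \ref{th:log} (3)}
Let $\Xi\subset U$ be the union of the hyperplanes $\ep\cdot v=0$, where $v$ runs over the directions with $\la\cdot v\in\La$. Outside $\Xi$, the parameter $\la+\ep$ is convenient.

The product of two holomorphic top forms on a stratum of positive dimension is zero. Hence only the vertices contribute to the pairing of $Z_\ep$ with $Z_\ep^\vee$, and Theorem \ref{th:log} (1) gives
\begin{equation}\label{eq:isom}
\langle r_\ep(\vph),r_\ep^\vee(\vph')\rangle=I_c(\vph,\vph').
\end{equation}
By Theorem \ref{th:log} (2) and Proposition \ref{prop:B}, the rule $[\vph]\mapsto[r_\ep(\vph)]$ defines a holomorphic family of isometries $\Phi_\ep$ on $U-\Xi$. This also proves uniqueness. We have to extend $\Phi$ across $\Xi$.

\emph{Step 1: families along a line.}
Take a line through a point $\ep^0\in U$, not contained in $\Xi$, with $z=0$ at $\ep^0$. Let $\CG$ be the $\CO$-module of germs of holomorphic families of logarithmic forms along it. Let $\CH$ and $\CB$ be the modules of germs of holomorphic sections of $H^m(M;\CL_{\la+\ep})$ and $H^m(B,\de_\ep)$. Put $\CW=\CO\ot\bigoplus_pA_p$.

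Taking the class, applying $r_\ep$, and taking the vertex residues give maps from $\CG$ to $\CH$, $\CB$ and $\CW$. The corresponding maps on $\Om_{\la+\ep}$ are bijective for small $z\neq0$, and $z^m\psi_{p,I}\in\CG$. Thus $\CG$ is free of rank $\nu$, and we may regard $\CH$, $\CB$, $\CW$ as lattices in $\CG[z^{-1}]$ containing $\CG$.

A family that vanishes at $z=0$ is divisible by $z$ in $\CG$; to see this, subtract from each local coefficient $\al_I$ its value at $z=0$. Hence $\CG/z\CG$ injects into $\Om_{\la+\ep^0}$. The latter has dimension at most $\nu$ by Lemma \ref{lem:Z}, so
\begin{equation}\label{eq:G}
\CG/z\CG=\Om_{\la+\ep^0}.
\end{equation}

In Steps 2--4, we assume that $\ep^0$ lies on exactly one hyperplane $\ep\cdot v=0$ of $\Xi$. We may change $(\la,c_0)$ to $(\la+k+\tau l,\,c_0-l)$ with $k,l\in\Z^m$, multiplying all forms by $\be(l\cdot u)$. This does not affect $P$, $\eta$ or $r_\ep$. We may therefore assume $\la\cdot v=0$. Let $C$ run over the curves with direction $v$, and put $N=\sum_C\dim A_C$.

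A stratum of positive dimension other than these $C$ contains a curve of another direction $v'$, and $(\la+\ep^0)\cdot v'\notin\La$. By Lemma \ref{lem:Z} (2), we conclude:
\begin{equation}\label{eq:det}
\text{an element of $Z_{\ep^0}$ is determined by its components on the vertices and the curves $C$.}
\end{equation}

\emph{Step 2: an upper bound.}
For a lattice $\CM\supset\CG$, put $\ind\CM=\dim_\C\CM/\CG$. The vectors $v_i$ in (\ref{eq:vi}) are independent, so at most one of them is $\pm v$. Hence $\psi_{p,I}$ has at most a simple pole in $z$, and $z\CW\subset\CG$. It follows that $\ind\CW$ is the corank of the map $\CG/z\CG\to\CW/z\CW$ between spaces of dimension $\nu$. By (\ref{eq:G}), Lemma \ref{lem:Z} (3) and (\ref{eq:det}), its kernel has dimension at most $N$. Therefore
\begin{equation}\label{eq:upper}
\ind\CW\leq N .
\end{equation}

\emph{Step 3: forms that are exact on both sides.}
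Let $\bar X\simeq E^{m-1}$ be the quotient of $X$ by the elliptic curve of direction $v$. The $H_i$ with $a_i\cdot v=0$ define an arrangement in $\bar X$, whose vertices correspond to the curves $C$. The parameter $\la+\ep^0$, the local system $P$ and the factor $\kappa_{\ep^0}$ descend to $\bar X$. The parameter is convenient there, since $R_{\la+\ep^0}$ is holomorphically non-trivial on every two-dimensional stratum of $X$.

Let $w=(w_C)\in\bigoplus_CH^0(C;P)\ot A_C$. The construction (\ref{eq:psi}) and Lemma \ref{lem:Z} (3) do not involve the $c_i$, so they apply to $\bar X$. They provide a logarithmic $(m-1)$-form on $\bar X$, whose pull-back $\Psi_w$ to $X$ satisfies $\kappa_{\ep^0}\Res_C\Psi_w=w_C$. Let $\zeta_w\in B^{m-1}$ be the pull-back of the image of this form under $r_{\ep^0}$. Gysin maps commute with this pull-back, so $\de''_{\ep^0}\zeta_w=0$.

The form $\Psi_w$ is closed, and so $\na\Psi_w=\om\we\Psi_w$ belongs to $\Om_{\la+\ep^0}$. We claim that
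\begin{equation}\label{eq:key}
r_{\ep^0}(\na\Psi_w)=\de'\zeta_w=\de_{\ep^0}\zeta_w .
\end{equation}
The element $\de'\zeta_w$ lies in $B^{m,0}$ and is $\de''_{\ep^0}$-closed. By (\ref{eq:det}), it suffices to compare the components on the vertices and on the curves $C$. Since $\Psi_w$ is killed by every $(1,0)$-form pulled back from $\bar X$, we have
\[
\na\Psi_w=\Big(\eta+\sum_{a_i\cdot v\neq0}c_i\hat\rho(\ell_i)d\ell_i\Big)\we\Psi_w .
\]
At a vertex $p\in C$, both sides of (\ref{eq:key}) have component $\mu_{pC}(w_C|_p)$. At a vertex lying on no $C$, both components vanish.

On $C$, the left-hand side is the harmonic part of $(\eta+\sum c_i\hat\rho(\ell_i)d\ell_i)|_C\ot w_C$. Each $\ell_i:C\to E$ in this sum is a covering, and $\hat\rho$ has mean zero because it is odd. Hence the harmonic part is $\eta|_C\ot w_C$. The right-hand side has the same component. Indeed, $(\sm\zeta_w)_C$ is the restriction to $C$ of $1$-forms pulled back from $\bar X$, and so it is zero. This proves (\ref{eq:key}).

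\emph{Step 4: equality of the lattices.}
The curves $C$ are disjoint, each contains a vertex, and $\mu_{pC}$ is injective. Hence the forms $\na\Psi_w$ span a space of dimension $N$. By (\ref{eq:G}), a basis of this space lifts to $\vph_1,\dots,\vph_N\in\CG$. Put
\[
\CG^+=\CG+\sum_j\CO\,z^{-1}\vph_j,\qquad\text{so that }\ind\CG^+=N .
\]
At $z=0$, each $\vph_j$ is exact on $M$, and its image in $B$ is exact by (\ref{eq:key}). Thus $\CG^+\subset\CH$ and $\CG^+\subset\CB$. The same statements, and (\ref{eq:upper}), hold for the dual parameters.

Let $\CM$ be any of $\CW$, $\CH$, $\CB$. The pairing of $\CM$ with $\CM^\vee$ is perfect. By Theorem \ref{th:log} (1) and (\ref{eq:isom}), the three pairings agree on $\CG\times\CG^\vee$. Therefore $\ind\CM+\ind\CM^\vee$ is the order of vanishing of the Gram determinant on $\CG\times\CG^\vee$, and does not depend on $\CM$. For $\CM=\CW$ this sum is at most $2N$. For $\CM=\CH$ and $\CM=\CB$, each summand is at least $N$. We conclude that
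\[
\CH=\CG^+=\CB .
\]
This says that $\Phi$ extends holomorphically along the line.

\emph{Step 5: conclusion.}
By Lemma \ref{lem:ext}, $\Phi$ and $\Phi^\vee$ extend holomorphically to $U$. They preserve the pairings by continuity. Since $I_c$ is non-degenerate, every $\Phi_\ep$ is injective, and hence bijective by Proposition \ref{prop:B}. By (\ref{eq:G}), every logarithmic form extends along a line not contained in $\Xi$. So $\Phi_\ep[\vph]=[r_\ep(\vph)]$ holds for all $\ep$ by continuity. This proves Theorem \ref{th:main}.

Finally, consider the map $Z_\ep\to H^m(B,\de_\ep)$ between vector bundles of rank $\nu$. By (\ref{eq:key}), its determinant vanishes on a dense subset of $\Xi$, and hence on all of $\Xi$. If $\la$ is not convenient, then $0\in\Xi$. Thus $r_0(\Om_\la)\subset Z_0$ does not span $H^m(B,\de_0)$, which proves Theorem \ref{th:log} (3). \qed

\begin{thebibliography}{99}
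\bibitem{BPRR} R. Bhardwaj, A. Pokraka, L. Ren and C. Rodriguez, A double copy from twisted (co)homology at genus one, arXiv:2312.02148.
\bibitem{Bi} C. Bibby, Cohomology of abelian arrangements, \emph{Proc. Amer. Math. Soc.} \textbf{144} (2016).
\bibitem{BL} F. Brown and A. Levin, Multiple elliptic polylogarithms, arXiv:1110.6917.
\bibitem{CS} T. Chang and T. Skjelbred, The topological Schur lemma and related results, \emph{Ann. of Math.} \textbf{100} (1974).
\bibitem{CM} K. Cho and K. Matsumoto, Intersection theory for twisted cohomologies and twisted Riemann's period relations I, \emph{Nagoya Math. J.} \textbf{139} (1995).
\bibitem{DP} C. De Concini and C. Procesi, Wonderful models of subspace arrangements, \emph{Selecta Math.} \textbf{1} (1995).
\bibitem{Du} C. Dupont, The Orlik-Solomon model for hypersurface arrangements, \emph{Ann. Inst. Fourier} \textbf{65} (2015).
\bibitem{GP} S. Ghazouani and L. Pirio, Moduli spaces of flat tori and elliptic hypergeometric functions, \emph{M\'em. Soc. Math. Fr.} \textbf{164} (2020).
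\bibitem{G1} Y. Goto, Intersection numbers of twisted homology and cohomology groups associated to the Riemann-Wirtinger integral, arXiv:2206.03177.
\bibitem{G2} Y. Goto, Riemann-Wirtinger integrals on the product of two one-dimensional complex tori, arXiv:2603.00564.
\bibitem{KY} M. Kita and M. Yoshida, Intersection theory for twisted cycles I, II, \emph{Math. Nachr.} \textbf{166}, \textbf{168} (1994).
\bibitem{La} T. Lam, Matroids and amplitudes, arXiv:2412.06705.
\bibitem{LV} A. Levin and A. Varchenko, Cohomology of the complement to an elliptic arrangement, arXiv:1106.5735.
\bibitem{Li} L. Li, Wonderful compactification of an arrangement of subvarieties, \emph{Michigan Math. J.} \textbf{58} (2009).
\bibitem{MW} T. Mano and H. Watanabe, Twisted cohomology and homology groups associated to the Riemann-Wirtinger integral, \emph{Proc. Amer. Math. Soc.} \textbf{140} (2012).
\bibitem{MH} S.-J. Matsubara-Heo, Localization formulas of cohomology intersection numbers, arXiv:2104.12584.
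\bibitem{OT} P. Orlik and H. Terao, \emph{Arrangements of Hyperplanes}, Springer, 1992.
\bibitem{PRR} A. Pokraka, L. Ren and C. Rodriguez, A double copy from twisted (co)homology at genus $g$, arXiv:2509.01598.
\bibitem{SV} V. Schechtman and A. Varchenko, Arrangements of hyperplanes and Lie algebra homology, \emph{Invent. Math.} \textbf{106} (1991).
\bibitem{Va} A. Varchenko, Bilinear form of real configuration of hyperplanes, \emph{Adv. Math.} \textbf{97} (1993).
\end{thebibliography}
\end{document}
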